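\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\NN{\mathbb N}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fc{\mathfrak c}
\newcommand\fm{\mathfrak m}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\cI{\mathcal I}
\newcommand\cP{\mathcal P}
\newcommand\bH{\mathbf H}
\newcommand\ip{\langle\cdot\,,\cdot\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Mat}{Mat}
\newcommand\proof{{\sl Proof. }}
\newcommand{\qed}{\hspace*{\fill}\hbox{$\Box$}\vspace{2ex}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
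\newtheorem{de}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{re}[theo]{Remark}
\newtheorem{co}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}

\begin{document}
\title{Equivariant isometric embeddings of indefinite symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the pseudo-Riemannian symmetric spaces that can be immersed isometrically into a pseudo-Euclidean space in such a way that all transvections extend. In every dimension and signature this is possible if and only if the adjoint algebra of the transvection group is algebraic. The same condition characterises the totally geodesic submanifolds of extrinsic symmetric spaces. Up to covering, all of these lie in one explicit family of extrinsic symmetric spaces, defined over commutative Frobenius algebras. The main tool is a version of Ado's theorem for metric Lie algebras. In Lorentzian signature we find that a Cahen-Wallach space can be embedded equivariantly exactly if its parameters are commensurable, and that the dimension of the ambient space is unbounded already for four-dimensional spaces.
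\end{abstract}

\section{Introduction}

We ask when a pseudo-Riemannian symmetric space $M$ can be placed in a pseudo-Euclidean space $V$ together with its symmetries. An isometric immersion $M\to V$ is called equivariant if every transvection of $M$ extends to an isometry of $V$. The best known examples are the extrinsic symmetric spaces, that is, the connected non-degenerate submanifolds that are preserved by the reflections in their affine normal spaces. Ferus \cite{F} classified them for Euclidean $V$, and Naitoh \cite{Nai} treated the semisimple indefinite case. Kath \cite{K1,K2} developed a structure theory in general and classified those of Lorentzian signature.

Kath's classification brought out a striking difference from Riemannian geometry. Most Riemannian symmetric spaces have extrinsic symmetric realisations, but among the Cahen-Wallach spaces only those with parameters proportional to $(1,\dots,1,2,\dots,2)$ do. In higher index, Kath and Lyko \cite{KL} showed that pseudo-Hermitian and para-Hermitian symmetric spaces are extrinsic symmetric up to covering, and used this to obtain models of spaces of signature $(2,2)$. It is natural to look for weaker realisations of the remaining spaces. If one gives up equivariance, there is no obstruction at all \cite{Cl,Gr}. Equivariant isometric embeddings exist for compact Riemannian homogeneous spaces by a theorem of Moore \cite{Mo}, and Cartan's map provides equivariant isometric immersions of semisimple symmetric spaces. These two constructions depend on complete reducibility and on non-degenerate trace forms. A general indefinite symmetric space offers neither. We are thus led to the following

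{\bf Problem:} Determine all symmetric spaces that admit an equivariant isometric immersion into a pseudo-Euclidean space, and all those that occur as totally geodesic submanifolds of extrinsic symmetric spaces.

In the first part of the paper we solve this problem in arbitrary signature. Both questions have the same answer. Let $M$ be simply connected and let $\fg$ be the Lie algebra of its transvection group. Theorem~\ref{Tmain} states that either kind of realisation exists if and only if
$$\ad(\fg)\subset\fgl(\fg)\ \mbox{ is the Lie algebra of an algebraic group.}$$
This condition can be tested on the Jordan decompositions and eigenvalues of finitely many operators. If it holds, then $M$ can be immersed totally geodesically into an extrinsic symmetric space of the form
$$\GL(2n,K)/(\GL(n,K)\times\GL(n,K)),$$
where $K$ is a commutative Frobenius algebra. We also decide when the immersion can be taken to be an embedding (Theorem~\ref{Tglobal}), and when it can be made equivariant under a larger group of isometries (Theorem~\ref{Tgroups}). For instance, every simply connected symmetric space with nilpotent transvection group has a closed equivariant isometric embedding, although such spaces cannot be listed. A Ricci-flat symmetric space whose transvection group is not nilpotent has no equivariant isometric immersion.

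The existence proof does not use any classification. It rests on a version of Ado's theorem that respects the metric (Theorem~\ref{Tado}): a metric Lie algebra $\fg$ embeds isometrically into some $\fgl(n,K)$ if and only if $\ad(\fg)$ is algebraic. To obtain it we show that the logarithm of any connected linear algebraic group can be approximated by equivariant polynomial maps into the Lie algebra. This yields a trace on a finite-dimensional associative algebra, which we convert into a matrix trace over $K$ by a theorem of Procesi \cite{P}.

In the second part we apply the criterion to Lorentzian symmetric spaces (Theorem~\ref{Tlor}). A Cahen-Wallach space has an equivariant isometric embedding if and only if all ratios of its parameters are rational. We give explicit immersions by a closed formula, which contains Kath's as the case of ratios $1$ and $2$. The dimension of the ambient space must grow with the denominators of the ratios. Hence, unlike in the theorems of Nash type, it cannot be bounded in terms of $\dim M$.

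We do not decide which of the spaces satisfying the criterion are themselves extrinsic symmetric, and we do not treat homogeneous spaces that are not symmetric.

\section{Symmetric spaces of algebraic type}\label{S2}

Lie algebras and representations are real and finite-dimensional unless we say otherwise. Throughout, $M$ is a simply connected pseudo-Riemannian symmetric space with base point $o$ and transvection group $G$. Its symmetric triple $(\fg,\theta,\ip)$ consists of the Lie algebra of $G$, the involution defined by the symmetry at $o$, and a non-degenerate invariant scalar product for which $\theta$ is an isometry \cite{CP}. The eigenspaces of $\theta$ satisfy $[\fg_-,\fg_-]=\fg_+$, and $\fg_-$ is isometric to $T_oM$. We write $\tilde G$ for the simply connected group with Lie algebra $\fg$. Then $M=\tilde G/\tilde G_+$, where $\tilde G_+$ is the connected subgroup with Lie algebra $\fg_+$.

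By a {\it group of motions} we mean a Lie subgroup $G'\subset\Iso(M)$ that contains $G$ and has finitely many components. Examples are $G$ and $\Iso(M)$. The Lie algebra of $G'$ has the $\theta$-eigenspace decomposition $\fg'=\fg'_+\oplus\fg_-$, where $\fg'_+$ is the Lie algebra of the stabiliser $G'_+$ of $o$. It contains $\fg$ as an ideal, and $G'$ preserves the scalar product on $\fg$.

\begin{de}
An isometric immersion $f:M\to V$ into a pseudo-Euclidean space is called $G'$-equivariant if for each $\gamma\in G'$ there is an affine isometry $\hat\gamma$ of $V$ with $f\circ\gamma=\hat\gamma\circ f$. For $G'=G$ we just say equivariant.
\end{de}

For a subalgebra $\fh\subset\fgl(W)$ let $\alg(\fh)$ be the Lie algebra of the Zariski closure of the corresponding connected Lie subgroup of $\GL(W)$. One calls $\fh$ algebraic if $\alg(\fh)=\fh$. The elements of $\alg(X):=\alg(\RR X)$ are the replicas of $X$. We will use the following classical facts, see \cite{Ch} and \cite[\S7]{B}.
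\begin{itemize}
\item[$(A_1)$] If $\fh$ normalises a subspace $U\subset\fgl(W)$, then so does $\alg(\fh)$, and the image of $\alg(\fh)$ in $\fgl(U)$ equals $\alg(\ad(\fh)|_U)$.
\item[$(A_2)$] A Lie algebra generated by algebraic subalgebras is algebraic. So are all derived algebras $[\fh,\fh]$ and all Lie algebras of nilpotent operators.
\item[$(A_3)$] If $X=X_s+X_n$ is the Jordan decomposition, then $\alg(X)_\CC$ is spanned by $X_n$ and the operators $\varphi(X_s)$, where $\varphi:\CC\to\CC$ is $\QQ$-linear. In particular, replicas are polynomials in $X$, and $\dim\alg(X_s)$ is the dimension of the $\QQ$-span of the eigenvalues of $X$.
\end{itemize}

\begin{de}
A Lie algebra $\fg$ is called ad-algebraic if $\ad(\fg)\subset\fgl(\fg)$ is algebraic. We say that $M$ is of algebraic type if its transvection algebra is ad-algebraic.
\end{de}

\begin{lm}\label{Ltest}
Let $X_1,\dots,X_r\in\fg$ span $\fg/[\fg,\fg]$. Then $\fg$ is ad-algebraic if and only if all replicas of $\ad X_1,\dots,\ad X_r$ are inner derivations.
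\end{lm}
\proof The condition is clearly necessary. If it holds, then $\ad(\fg)$ is generated by $[\ad\fg,\ad\fg]$ and the algebras $\alg(\ad X_i)$, and $(A_2)$ applies. \qed

\begin{pr}\label{Ptype}
\begin{enumerate}
\item If $\fg$ is reductive, nilpotent or perfect, then $M$ is of algebraic type.
\item A product is of algebraic type if and only if its factors are.
\item A Ricci-flat symmetric space is of algebraic type if and only if $\fg$ is nilpotent.
\end{enumerate}
\end{pr}
\proof The first assertion follows from $(A_2)$ and the second from Lemma~\ref{Ltest}. Let $M$ be Ricci-flat and of algebraic type. The Ricci tensor is a non-zero multiple of the Killing form on $\fg_-$. Since $[\fg_-,\fg_-]=\fg_+$, the whole Killing form vanishes. Take $X\in\fg$ and let $\varphi$ be complex conjugation. Then $\varphi((\ad X)_s)\in\ad(\fg_\CC)$, so
$$0=\tr\big(\ad X\circ\varphi((\ad X)_s)\big)=\textstyle\sum|\mu|^2,$$
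where $\mu$ runs through the eigenvalues of $\ad X$. By Engel's theorem $\fg$ is nilpotent. \qed

\section{Polynomial logarithms and generalised traces}\label{S3}

\subsection{Polynomial logarithms}

For a reductive algebraic group, an invariant projection of the matrix algebra onto the Lie algebra gives an equivariant morphism from the group to its Lie algebra that is \'etale at the identity, see \cite{KM,LPR}. Such maps are called quasi-logarithms in \cite{KV}. For an arbitrary group, Lemire, Popov and Reichstein constructed a dominant equivariant morphism \cite[Theorem~10.2]{LPR}. We need control at the identity for arbitrary groups.

\begin{theo}\label{Tlog}
Let $\bH\subset\SL(n,\CC)$ be a connected algebraic subgroup with Lie algebra $\fh$, and let $N\in\NN$. There is a polynomial map $q:\Mat_n(\CC)\to\Mat_n(\CC)$ such that
\begin{itemize}
\item[(i)] $q(aga^{-1})=a\,q(g)\,a^{-1}$ for all $a\in\GL(n,\CC)$;
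\item[(ii)] $q(\bH)\subset\fh$;
\item[(iii)] $q(g)=\log g+O(|g-1|^N)$ near $g=1$.
\end{itemize}
If $\bH$ is defined over $\RR$, then $q$ can be chosen with real coefficients.
\end{theo}
\proof Write $\det(y-(g-1))=y^n+\sigma_1(g)y^{n-1}+\dots+\sigma_n(g)$. Put $\cP=\CC[\sigma_1,\dots,\sigma_n]$ and $\fm=(\sigma_1,\dots,\sigma_n)$. We look for $q$ in the form
\begin{equation}\label{Eq}
q(g)=\sum_{k=0}^{n-1}c_k(\sigma(g))\,(g-1)^k,\qquad c_k\in\cP,
\end{equation}
which guarantees $(i)$. The logarithm has this form with analytic coefficients. Indeed, Weierstrass division of $\log(1+y)$ by $y^n+\sigma_1y^{n-1}+\dots+\sigma_n$ leaves a remainder $\sum_{k<n}\hat c_k(\sigma)y^k$ with $\hat c_k$ holomorphic near $\sigma=0$. By the Cayley-Hamilton theorem,
\begin{equation}\label{Elog}
\log g=\sum_{k=0}^{n-1}\hat c_k(\sigma(g))\,(g-1)^k\qquad\mbox{whenever $\sigma(g)$ is small.}
\end{equation}

Let $T$ be a maximal torus of $\bH$. Its centraliser is a direct product $T\times U$ with $U$ unipotent, and the conjugates of $T\times U$ are dense in $\bH$ \cite[11.10, 12.1]{B}. So it suffices to achieve $(ii)$ on $T\times U$. There we have $\sigma(tu)=\sigma(t)$. The regular maps
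$$m_k:T\times U\longrightarrow\Mat_n(\CC)/\fh,\quad (t,u)\longmapsto (tu-1)^k+\fh,\qquad 0\le k<n,$$
lie in $\CC[T]\otimes E$ for some finite-dimensional subspace $E\subset\CC[U]\otimes(\Mat_n(\CC)/\fh)$. Hence (\ref{Eq}) satisfies $(ii)$ if $(c_k)$ lies in the kernel of the $\cP$-linear map
$$\Phi:\cP^n\longrightarrow\CC[T]\otimes E,\qquad (c_k)\longmapsto\textstyle\sum c_km_k .$$

The algebra $\CC[T]$ is generated by the eigenvalue functions, which are integral over $\cP$. Thus it is a finite $\cP$-module. The only common zero of $\fm$ on $T$ is $1$. Therefore the $\fm$-adic completion of $\CC[T]$ is the completed local ring of $T$ at $1$. For $t\in T$ near $1$ and all $u\in U$ we have $\log(tu)=\log t+\log u\in\fh$. By (\ref{Elog}), the Taylor series of $(\hat c_k)$ thus lies in the kernel of the completion $\hat\Phi$.

Completion is exact on finite $\cP$-modules, so $\ker\Phi$ is dense in $\ker\hat\Phi$. Choose $(c_k)\in\ker\Phi$ with $c_k\equiv\hat c_k$ modulo $\fm^N$. Since $\sigma(1)=0$, the map (\ref{Eq}) also satisfies $(iii)$. If $\bH$ is defined over $\RR$, then $g\mapsto\overline{q(\bar g)}$ has the same three properties, and we take the mean of the two maps. \qed

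A function on a Lie group is called representative if it is a matrix coefficient of a finite-dimensional representation.

\begin{pr}\label{Pclass}
Let $\fg$ be an ideal of a Lie algebra $\fg'$ such that $\ad_{\fg'}(\fg)\subset\fgl(\fg')$ is algebraic. Let $P$ be a $\fg'$-invariant homogeneous polynomial of degree $d\ge1$ on $\fg$. Then the simply connected group $\tilde G$ with Lie algebra $\fg$ carries a representative function $k$ with
$$k(\exp X)=P(X)+O(|X|^{d+1})$$
that is invariant under the automorphisms induced by $e^{\ad Y}$, $Y\in\fg'$. In particular, $k$ is a class function.
\end{pr}
\proof By Ado's theorem we may assume $\fg'\subset\fsl(n,\RR)$. Let $\pi:\tilde G\to\SL(n,\RR)$ integrate the inclusion of $\fg$, and put $\fh=\alg(\fg)$. By $(A_1)$ and the hypothesis, each element of $\fh$ acts on $\fg'$ like an element of $\fg$. Hence $\fh=\fg\oplus\fc$ for some subspace $\fc$ with $[\fc,\fg']=0$. Composing $P$ with the projection $\fh\to\fg$ gives a $\fg'$-invariant polynomial $\hat P$ on $\fh$. Let $q$ be a real map as in Theorem~\ref{Tlog} for the Zariski closure of $\pi(\tilde G)$ and $N=2$. Then $k:=\hat P\circ q\circ\pi$ is a polynomial in the entries of $\pi$, hence representative. Its invariance follows from $(i)$ and its expansion from $(iii)$. \qed

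\subsection{Traces over Frobenius algebras}

By a {\it Frobenius algebra} $(K,\lambda)$ we mean a finite-dimensional commutative unital real algebra $K$ with a linear form $\lambda$ for which $(a,b)\mapsto\lambda(ab)$ is non-degenerate. Then
\begin{equation}\label{Eform}
\langle X,Y\rangle:=\lambda(\tr XY)
\end{equation}
makes $\fgl(n,K)=\Mat_n(K)$ a metric Lie algebra. A {\it trace} on an associative algebra is a linear form $\tau$ with $\tau(ab)=\tau(ba)$.

We will use Procesi's inverse to the Cayley-Hamilton theorem \cite{P}. Let $R$ be a unital complex algebra and $t$ a linear map from $R$ to its centre with $t(ab)=t(ba)$, $t(t(a)b)=t(a)t(b)$ and $t(1)=n$. Define $s_i(a)$ by
\begin{equation}\label{Es}
\sum_{i\ge0}s_i(a)x^i=\exp\Big(-\sum_{k\ge1}t(a^k)\,x^k/k\Big).
\end{equation}
If $\sum_{i=0}^ns_i(a)a^{n-i}=0$ for all $a\in R$, then there are a commutative complex algebra $K'$ and an injective unital homomorphism $j:R\to\Mat_n(K')$ with $j(t(a))=\tr(j(a))\cdot1$. The way in which we verify this hypothesis below is familiar from the theory of pseudo-characters.

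\begin{lm}\label{Ltrace}
Let $\tau$ be a trace on a finite-dimensional unital real algebra $A$. Then there are a Frobenius algebra $(K,\lambda)$ and a not necessarily unital homomorphism $j:A\to\Mat_n(K)$ such that $\tau=\lambda\circ\tr\circ j$.
\end{lm}
\proof We complexify $A$ and $\tau$. It suffices to find a finite-dimensional commutative complex algebra $K$ with a complex linear form $\lambda$ and a map $j$ as required. Afterwards we replace $\lambda$ by its real part and divide $K$ by the largest ideal contained in the kernel.

The traces that can be represented in this way form a vector space: take products of the algebras $K$ and fill up matrices by zeros. This space contains the characters of the simple $A$-modules. These characters are dual to the conjugacy classes of primitive idempotents. After subtracting a linear combination of them we may therefore assume that $\tau$ vanishes on all idempotents.

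Let $d=\dim A$ and let $\chi$ be the character of the left regular representation $a\mapsto L_a$. We put
$$K_0=\CC[\varepsilon]/(\varepsilon^2),\qquad R=A\otimes K_0,\qquad t=d\cdot\chi+\varepsilon\tau:R\to K_0,\qquad n=d^2,$$
where $\chi$ and $\tau$ are extended $K_0$-linearly. Then $t(1)=n$. For $a=a_0+\varepsilon a_1$ the series (\ref{Es}) equals
\begin{equation}\label{Edet}
\det\nolimits_{K_0}(1-xL_a)^d+\varepsilon\det(1-xL_{a_0})^d\;\tau\big(\log(1-xa_0)\big).
\end{equation}
Write $a_0=\sum_\mu(\mu e_\mu+\nu_\mu)$, where the $e_\mu\ne0$ are the spectral idempotents and $\nu_\mu=(a_0-\mu)e_\mu$. Since $\tau(e_\mu)=0$ and $\nu_\mu^d=0$,
$$\tau\big(\log(1-xa_0)\big)=-\sum_\mu\sum_{i=1}^{d-1}\frac{\tau(\nu_\mu^i)\,x^i}{i\,(1-\mu x)^i}.$$
If $\mu\ne0$, then $1-\mu x$ divides $\det(1-xL_{a_0})$. If $\mu=0$ occurs, then this determinant has degree less than $d$. It follows that (\ref{Edet}) is a polynomial of degree at most $n$. Thus $s_{n+1}$ vanishes identically on $R$. Differentiating $s_{n+1}$ at $a$ in the direction $b$ gives, by (\ref{Es}),
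$$t\Big(\sum_{i=0}^ns_i(a)a^{n-i}\,b\Big)=0\qquad\mbox{for all }a,b\in R.$$
So Procesi's theorem applies to $R/I$, where $I$ is the two-sided ideal $\{c\mid t(cR)=0\}$. We obtain an embedding $j:R/I\to\Mat_n(K')$.

Because of $t(\varepsilon)=n\varepsilon$ we have $\varepsilon\notin I$, and $j(\varepsilon)$ is a scalar matrix $\varepsilon'\cdot1$ with $\varepsilon'\ne0$ and $\varepsilon'^2=0$. Moreover,
$$\tr j(a)=d\cdot\chi(a)+\varepsilon'\tau(a)\qquad\mbox{for }a\in A.$$
We may assume that $K'$ is generated by the entries of $j(R/I)$, hence finitely generated. By Krull's intersection theorem, $\varepsilon'$ is non-zero in the quotient $K$ of $K'$ by a suitable power of a maximal ideal. This quotient is finite-dimensional. The elements $1$ and $\varepsilon'$ of $K$ are linearly independent, and we choose $\lambda$ with $\lambda(1)=0$ and $\lambda(\varepsilon')=1$. \qed

\subsection{Ado's theorem for metric Lie algebras}

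The invariant polynomials of a complex semisimple Lie algebra are spanned by traces of powers in representations. The next result extends this classical fact.

\begin{theo}\label{Tpoly}
Let $P$ be an invariant homogeneous polynomial of degree $d\ge1$ on an ad-algebraic Lie algebra $\fg$. Then there are a Frobenius algebra $(K,\lambda)$ and a homomorphism $\rho:\fg\to\fgl(n,K)$ such that $P(X)=\lambda(\tr\rho(X)^d)$.
\end{theo}
\proof Apply Prop.~\ref{Pclass} with $\fg'=\fg$ to $P/d!$. The resulting function has the form $k=\tau\circ\pi$, where $\pi$ is a representation of $\tilde G$ and $\tau$ is a linear form on the algebra $A$ spanned by $\pi(\tilde G)$. Since $k(gh)=k(hg)$, this form is a trace. We have $d\pi(\fg)\subset A$, and comparing the coefficients of $t^d$ in $k(\exp tX)$ gives $\tau(d\pi(X)^d)=P(X)$. Now take $\rho=j\circ d\pi$ with $j$ as in Lemma~\ref{Ltrace}. \qed

\begin{theo}\label{Tado}
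For a metric Lie algebra $(\fg,\ip)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\fg$ is ad-algebraic.
\item[(ii)] $\fg$ is isometrically isomorphic to a subalgebra of $\fgl(n,K)$ with the scalar product {\rm(\ref{Eform})}, for some Frobenius algebra $(K,\lambda)$.
\item[(iii)] $\fg$ is a Lie subalgebra of a finite-dimensional unital associative algebra $A$ with a trace $\tau$ such that $\langle X,Y\rangle=\tau(XY)$.
\end{itemize}
\end{theo}
\proof Theorem~\ref{Tpoly} for $P(X)=\langle X,X\rangle$ and polarisation show that $(i)$ implies $(ii)$; the map $\rho$ is injective because $\ip$ is non-degenerate. Clearly, $(ii)$ implies $(iii)$.

Assume $(iii)$ and let $A$ act on itself from the left. By $(A_1)$ and $(A_3)$, each replica of $\ad X$, $X\in\fg$, equals $\ad Y|_\fg$ for some $Y\in A$ that normalises $\fg$. Choose $Z\in\fg$ with $\tau((Y-Z)\fg)=0$. For all $W,W'\in\fg$ we get
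$$\langle[Y-Z,W],W'\rangle=\tau\big((Y-Z)[W,W']\big)=0 .$$
Thus $\ad Y|_\fg=\ad Z$, and Lemma~\ref{Ltest} gives $(i)$. \qed

\begin{re}{\rm
Nilpotent elements in $K$ are indispensable. Ordinary trace forms vanish on the intersection of $[\fg,\fg]$ with the radical. So if $K$ in $(ii)$ is a product of fields, then $\fg$ is reductive.}
\end{re}

\section{Embedding theory for symmetric spaces}\label{S4}

\subsection{The obstruction}

\begin{pr}\label{Pobs}
Let $G'$ be a group of motions. If $M$ has a $G'$-equivariant isometric immersion, then $\ad_{\fg'}(\fg)$ is algebraic.
\end{pr}
\proof Let $f:M\to V$ be such an immersion. We take $f(o)$ as the origin and replace $V$ by the span of $f(M)$. The inner product may become degenerate, but we still have $V=T\oplus T^\perp$ for $T=df(T_oM)$. The restriction of $\hat\gamma$ to this span is determined by the values $f(\gamma x)$ at finitely many points $x$. Hence we obtain a smooth homomorphism from $G'$ to the affine group of $V$, which we regard as an algebraic subgroup of $\GL(V\oplus\RR)$. Its differential is injective since $f$ is an immersion. So we may view $\fg'$ as a Lie algebra of affine maps $Y(v)=Y_0v+Y(0)$, with
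$$[Y,W](0)=Y_0W(0)-W_0Y(0).$$
Evaluation at $0$ is an isomorphism $\fg_-\to T$. For $W\in\fg'_+$ we have $W(0)=0$ and $W_0T^\perp\subset T^\perp$.

Take $X\in\fg_-$ and let $\delta$ be a replica of $\ad_{\fg'}X$. The operator $\ad_{\fg'}X$ preserves $\fg$, is antisymmetric on $\fg$ and anticommutes with $\theta$. By $(A_3)$ the same is true of $\delta$. By $(A_1)$ we have $\delta=\ad Y|_{\fg'}$ for an affine map $Y$. Choose $Z\in\fg_-$ with $(Y-Z)(0)\in T^\perp$ and put $D=\delta-\ad_{\fg'}Z$. For $W\in\fg'_+$ we have $DW\in\fg_-$, and therefore
$$(DW)(0)=-W_0\big((Y-Z)(0)\big)\in T\cap T^\perp=0 .$$
This proves $D\fg'_+=0$. Furthermore, $D\fg_-\subset\fg_+$ and $\langle D\fg_-,\fg_+\rangle=-\langle\fg_-,D\fg_+\rangle=0$. Hence $D=0$.

We have shown that $\alg(\ad_{\fg'}X)\subset\ad_{\fg'}(\fg)$ for all $X\in\fg_-$. Since $\fg_-$ generates $\fg$, the assertion follows from $(A_2)$. \qed

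\subsection{Two-point functions}

We will recover an immersion from its squared distance function by the standard reproducing kernel construction.

\begin{lm}\label{Lkernel}
Let $\kappa:M\times M\to\RR$ be smooth and symmetric. Suppose that the functions $\kappa(x,\cdot)$ span a finite-dimensional space and that
\begin{equation}\label{Ediag}
\kappa(c(0),c(t))=t^2\langle c'(0),c'(0)\rangle+O(t^3)
\end{equation}
for all smooth curves $c$. Then there is an isometric immersion $f$ of $M$ into a pseudo-Euclidean space $V$ such that $f(M)$ spans $V$ and
$$\kappa(x,y)=\langle f(x)-f(y),f(x)-f(y)\rangle .$$
Each isometry of $M$ that preserves $\kappa$ extends to a unique affine isometry of $V$.
\end{lm}
\proof Put $\beta(x,y)=\frac12(\kappa(x,o)+\kappa(y,o)-\kappa(x,y))$ and $f(x)=\beta(x,\cdot)$. Let $V$ be the span of these functions. The formula $\langle\phi,f(y)\rangle=\phi(y)$ defines a non-degenerate symmetric bilinear form on $V$ and shows that $f$ is smooth. It yields the stated expression for $\kappa$, so $f$ is an isometric immersion by (\ref{Ediag}). Note that $f(o)=0$. If $\gamma$ preserves $\kappa$, then the vectors $f(\gamma x)-f(\gamma o)$ span $V$ and have the same scalar products as the vectors $f(x)$. Thus they are the images of the latter under a linear isometry. \qed

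\begin{theo}\label{Tgroups}
Let $G'$ be a group of motions of $M$. Then $M$ has a $G'$-equivariant isometric immersion into a pseudo-Euclidean space if and only if $\ad_{\fg'}(\fg)\subset\fgl(\fg')$ is algebraic. In this case the immersion can be chosen full, and then $\gamma\mapsto\hat\gamma$ is a homomorphism.
\end{theo}
\proof Necessity is Prop.~\ref{Pobs}. Conversely, let $k$ be the function given by Prop.~\ref{Pclass} for $P(X)=\frac14\langle X,X\rangle$. The stabiliser $G'_+$ acts on $\tilde G$ by automorphisms that commute with $\theta$ and preserve $P$. It has finitely many components because $M$ is simply connected, and its identity component fixes $k$. After averaging over a finite set we may therefore assume that the class function $k$ is invariant under $G'_+$ and $\theta$.

Consider Cartan's map $Q:M\to\tilde G$, $Q(g\cdot o)=g\,\theta(g)^{-1}$, and define
$$\kappa(x,y)=k\big(Q(y)Q(x)^{-1}\big).$$
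Since $Q(gx)=gQ(x)\theta(g)^{-1}$, this function is $\tilde G$-invariant. It is also $G'_+$-invariant, hence invariant under $G'=G\cdot G'_+$. It is symmetric because $\theta(Q(x))=Q(x)^{-1}$ and $k$ is a $\theta$-invariant class function. The functions $\kappa(x,\cdot)$ span a finite-dimensional space since $k$ is representative. Finally, for $X\in\fg_-$,
$$\kappa(o,\exp X\cdot o)=k(\exp2X)=\langle X,X\rangle+O(|X|^3).$$
Now Lemma~\ref{Lkernel} applies. \qed

\subsection{Spaces of involutions}

Let $(K,\lambda)$ be a Frobenius algebra. We endow $V=\Mat_{2n}(K)$ with the scalar product (\ref{Eform}) and denote by $\cI(n,K,\lambda)$ the connected component of
$$S_0=\begin{pmatrix}0&1_n\\1_n&0\end{pmatrix}\qquad\mbox{in}\qquad\{S\in V\mid S^2=1\}.$$
For $K=\RR$ this is the space of splittings of $\RR^{2n}$ into two $n$-dimensional subspaces. For $K=\RR[\varepsilon]/(\varepsilon^2)$ it is the tangent bundle of that space.

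\begin{lm}\label{Linv}
\begin{enumerate}
\item Let $H\subset\GL(2n,K)$ be a closed connected subgroup that is normalised by $S_0$. Then the $H$-conjugacy class of $S_0$ is a closed submanifold of $V$.
\item $\cI(n,K,\lambda)$ is an extrinsic symmetric space in $V$. Its geodesics through $S$ are the curves $e^{tY}Se^{-tY}$ with $YS=-SY$.
\end{enumerate}
\end{lm}
\proof The set $\Sigma=\{S\in HS_0\mid S^2=1\}$ is closed in $V$ and invariant under conjugation by $H$. If $S'\in\Sigma$ is close to $S\in\Sigma$, then $S'=e^YS$ for a small element $Y$ of the Lie algebra of $H$. The equation $S'^2=1$ gives $SYS=-Y$, hence $S'=e^{Y/2}Se^{-Y/2}$. So the $H$-conjugacy classes in $\Sigma$ are open, and therefore also closed. A closed orbit is an embedded submanifold.

Taking for $H$ the identity component of $\GL(2n,K)$ we see that $\cI(n,K,\lambda)$ is a conjugacy class. Its tangent space at $S$ is the $(-1)$-eigenspace of the isometric involution $Y\mapsto SYS$. Thus it is non-degenerate, and the normal space is the $(+1)$-eigenspace, which contains $S$. Consequently, $Y\mapsto SYS$ is the reflection in the affine normal space. It preserves the set of involutions and fixes $S$, so it preserves $\cI(n,K,\lambda)$. For $YS=-SY$ the curve $c(t)=e^{tY}Se^{-tY}$ satisfies $c''=4Y^2c$. This matrix commutes with $c$ and is therefore normal. \qed

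\subsection{The embedding theorem}

\begin{theo}\label{Tmain}
For a simply connected pseudo-Riemannian symmetric space $M$ the following are equivalent.
\begin{itemize}
\item[(i)] $M$ has an equivariant isometric immersion into a pseudo-Euclidean space.
\item[(ii)] $M$ has a totally geodesic isometric immersion into an extrinsic symmetric space.
\item[(iii)] $M$ has a totally geodesic isometric immersion into $\cI(n,K,\lambda)$ for some $n$ and some Frobenius algebra $(K,\lambda)$.
\item[(iv)] $M$ is of algebraic type.
\end{itemize}
\end{theo}
\proof By Lemma~\ref{Linv}, $(iii)$ implies $(ii)$. Let $f$ be an immersion as in $(ii)$. Denote by $s_x$ the symmetry of $M$ at $x$ and by $\hat s_x$ the reflection in the normal space of the extrinsic symmetric space at $f(x)$. The totally geodesic maps $f\circ s_x$ and $\hat s_x\circ f$ agree to first order at $x$, so they coincide. Since $G$ is generated by products of symmetries, we get $(i)$. By Prop.~\ref{Pobs}, $(i)$ implies $(iv)$.

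Assume $(iv)$. By Theorem~\ref{Tado} there is a homomorphism $\rho:\fg\to\fgl(n,K)$ with $\lambda(\tr\rho(X)^2)=-\frac18\langle X,X\rangle$. Put $\hat\rho(X)=\diag(\rho(X),\rho(\theta X))$ and denote the corresponding representation of $\tilde G$ by the same symbol. Then $S_0\hat\rho(X)S_0=\hat\rho(\theta X)$. Hence
\begin{equation}\label{Ef}
f:M\longrightarrow\cI(n,K,\lambda),\qquad f(g\cdot o)=\hat\rho(g)\,S_0\,\hat\rho(g)^{-1}
\end{equation}
is well defined and equivariant. For $X\in\fg_-$ we have $df(X)=2\hat\rho(X)S_0$ and
$$\langle df(X),df(X)\rangle=-4\lambda(\tr\hat\rho(X)^2)=\langle X,X\rangle .$$
By Lemma~\ref{Linv}, $f$ maps the geodesics $\exp tX\cdot o$ to geodesics. This proves $(iii)$. \qed

\begin{re}{\rm
The maps $Y\mapsto SY$ on the tangent spaces define a para-Hermitian structure on $\cI(n,K,\lambda)$. Conversely, para-Hermitian symmetric spaces are extrinsic symmetric up to covering \cite[Section~3]{KL}. Hence the spaces of algebraic type are also exactly those that can be immersed totally geodesically and isometrically into a para-Hermitian symmetric space.}
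\end{re}

Next we pass from immersions to embeddings. Let $G_\CC$ be the simply connected complex group with Lie algebra $\fg_\CC$, and let $\eta:\tilde G\to G_\CC$ be the natural homomorphism. It induces a map
$$\iota:M\longrightarrow M_\CC:=G_\CC/G_\CC^\theta .$$
We will use that the fixed group of an involution of a simply connected Lie group is connected \cite[Ch.~IV]{L}, and that $G_\CC$ has a faithful holomorphic representation \cite[Ch.~XVIII]{H}.

\begin{theo}\label{Tglobal}
Every equivariant isometric immersion of $M$ is constant on the fibres of $\iota$. If $M$ is of algebraic type, then the immersion $f$ in Theorem~\ref{Tmain} $(iii)$ can be chosen such that it is a covering of a closed submanifold and has the same fibres as $\iota$.

In particular, $M$ has an equivariant isometric embedding if and only if it is of algebraic type and $\iota$ is injective. The second condition always holds if $\fg$ is solvable.
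\end{theo}
\proof As in the proof of Prop.~\ref{Pobs}, an equivariant immersion $f$ defines an affine action of $\tilde G$ on the span of $f(M)$. Its complexification extends to $G_\CC$. The connected group $G_\CC^\theta$ fixes $f(o)$, which proves the first assertion.

Let $M$ be of algebraic type and let $K,\lambda,\rho$ be as in the proof of Theorem~\ref{Tmain}. Choose a real representation $\rho_0$ of $\tilde G$ with kernel $\ker\eta$ that contains a faithful unipotent representation of the vector group $\fg/[\fg,\fg]$ as a direct summand. We replace $K,\lambda,\rho$ by
$$K\times\RR\times\RR,\qquad(a,b,c)\mapsto\lambda(a)+b-c,\qquad(\rho,d\rho_0,d\rho_0),$$
filling up matrices by zeros. This does not change the form $\lambda(\tr\rho(X)^2)$. Now $\ker\hat\rho=\ker\eta$, since every representation of $\tilde G$ is trivial on $\ker\eta$. For the map (\ref{Ef}) we obtain
$$f(g\cdot o)=S_0\iff\hat\rho(g)=\hat\rho(\theta g)\iff\eta(g)\in G_\CC^\theta .$$
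By equivariance, $f$ and $\iota$ have the same fibres.

We claim that $H=\hat\rho(\tilde G)$ is closed. Suppose that $\hat\rho(g_i)$ converges in $\GL(2n,K)$. Then the images of the $g_i$ in $\fg/[\fg,\fg]$ converge. So $g_i=b_ic_i$, where $b_i$ converges in $\tilde G$ and $c_i\in[\tilde G,\tilde G]$. The group $\hat\rho([\tilde G,\tilde G])$ is closed, because its Lie algebra is algebraic by $(A_2)$. Hence the limit lies in $H$. By Lemma~\ref{Linv}, $f(M)$ is a closed submanifold. As an equivariant local diffeomorphism between homogeneous spaces, $f:M\to f(M)$ is a covering.

If $\fg$ is solvable, then $\eta$ is injective. In this case $\eta(g)\in G_\CC^\theta$ implies $g\in\tilde G^\theta=\tilde G_+$, so $\iota$ is injective. \qed

Together with Prop.~\ref{Ptype} this gives:

\begin{co}
Every simply connected symmetric space with nilpotent transvection group is isometric to a closed totally geodesic submanifold of an extrinsic symmetric space. A Ricci-flat symmetric space with non-nilpotent transvection group has no equivariant isometric immersion into any pseudo-Euclidean space.
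\end{co}

\section{Embeddings of Lorentzian symmetric spaces}\label{S5}

\subsection{Some known results}

For $\omega=(\omega_1,\dots,\omega_n)$ with $n\ge1$ and $\omega_i\in\RR_{>0}\cup\sqrt{-1}\,\RR_{>0}$, the Cahen-Wallach space $M(\omega)$ is $\RR^{n+2}$ with coordinates $(z,a_1,\dots,a_n,l)$ and metric
$$2\,dz\,dl+\sum_{i=1}^nda_i^2-\sum_{i=1}^n\omega_i^2a_i^2\,dl^2 .$$
Its transvection algebra is spanned by $L=\partial_l$, $\partial_z$ and the Killing fields
\begin{equation}\label{Exi}
\xi_{i,b}=b(l)\,\partial_{a_i}-b'(l)\,a_i\,\partial_z,\qquad b''=-\omega_i^2b .
\end{equation}
The fields $\xi_{i,b}$ and $\partial_z$ span the derived algebra, which is a Heisenberg algebra. The operator $\ad L$ is semisimple with eigenvalues $0$ and $\pm\sqrt{-1}\,\omega_i$. Each simply connected Lorentzian symmetric space is the product of a Riemannian symmetric space and one Lorentzian factor. This factor is the timelike line, the universal cover of a de~Sitter or anti-de~Sitter space, or a space $M(\omega)$ \cite{CW}.

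All spaces $M(\omega)$ embed isometrically into $\RR^{2,n+2}$ \cite{CW,BFP}. By \cite[Section~5]{K2}, $M(\omega)$ covers an extrinsic symmetric space exactly if $\omega$ is, up to order, a real or imaginary multiple of $(1,\dots,1,2,\dots,2)$.

\subsection{Classification}

We call $\omega$ {\it commensurable} if $\omega_i/\omega_j\in\QQ$ for all $i,j$. The $\omega_i$ are then all real or all imaginary.

\begin{theo}\label{Tlor}
A simply connected Lorentzian symmetric space satisfies the conditions of Theorem~\ref{Tmain} unless its Lorentzian factor is a space $M(\omega)$ with incommensurable $\omega$. It has an equivariant isometric embedding if and only if its Lorentzian factor is the timelike line, a de~Sitter space of dimension at least three, or a space $M(\omega)$ with commensurable $\omega$.
\end{theo}
\proof All factors other than $M(\omega)$ have reductive transvection algebras. By Prop.~\ref{Ptype} it remains to consider $M(\omega)$. The replicas of $\ad L$ are semisimple, while $\ad([\fg,\fg])$ consists of nilpotent operators and has codimension one in $\ad(\fg)$. So all replicas of $\ad L$ are inner if and only if $\dim\alg(\ad L)=1$. By $(A_3)$ this means that $\omega$ is commensurable. The first assertion now follows from Lemma~\ref{Ltest}.

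For the second one we check the injectivity of $\iota$ on each factor. For flat factors and for $M(\omega)$ it holds by Theorem~\ref{Tglobal}. For Riemannian factors of compact type it holds because $\eta$ is injective. For those of non-compact type it holds because $X\mapsto\Ad(\exp2X)$ is injective on $\fg_-$. For a Lorentzian factor of non-zero constant curvature, $M_\CC$ is the complex affine quadric and $\iota$ is the universal covering of the real quadric. This is injective only for de~Sitter spaces of dimension at least three. \qed

The arithmetic of $\omega$ also controls the size of the ambient space.

\begin{pr}\label{Pdim}
Suppose that some ratio $\omega_i/\omega_j$ is a fraction in lowest terms with denominator $N$. If $f:M(\omega)\to V$ is an equivariant isometric immersion, then $\dim V\ge N-1$.
\end{pr}
\proof We take $o=(0,0,0)$ and $f(o)=0$. The translations in $l$ act on the span of $f(M(\omega))$ by a one-parameter group of affine isometries. Hence $y(t):=f(0,0,-t)$ is an orbit of this group, and it extends to an entire curve in $V_\CC$. Put $F=\frac12\langle f,f\rangle$. Translating by $-t$ we find
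\begin{align*}
\phi(t)&:=\partial_zF(0,0,t)=-\langle y(t),\partial_zf(o)\rangle,\\
h_k(t)&:=\partial_{a_k}^2F(0,0,t)=1-\langle y(t),\partial_{a_k}^2f(o)\rangle .
\end{align*}
For $b(l)=\sin(\omega_kl)/\omega_k$ the field $\xi_{k,b}$ vanishes at $o$, so it annihilates $F$. Differentiating this identity with respect to $a_k$ gives
$$\sin(\omega_kt)\,h_k(t)=\omega_k\cos(\omega_kt)\,\phi(t),$$
first for real and then for all complex $t$. Let $t_m=m\pi/\omega_j$. The equation for $k=j$ shows $\phi(t_m)=0$. The equation for $k=i$ then shows $h_i(t_m)=0$ for $0<m<N$, whereas $h_i(t_0)=1$.

Since $h_i(t)$ is an affine function of $y(t)$, the point $y(t_0)$ is not in the affine span of $y(t_1),\dots,y(t_{N-1})$. A single affine automorphism maps $y(t_m)$ to $y(t_{m+1})$ for all $m$. Therefore no $y(t_m)$ lies in the affine span of the following $N-1$ points. Thus $y(t_0),\dots,y(t_{N-1})$ are affinely independent. \qed

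In particular, all the four-dimensional spaces $M(1,N)$, $N\ge1$, have equivariant isometric embeddings, but no pseudo-Euclidean space admits such embeddings of infinitely many of them.

\subsection{Explicit realisations}

Let $\omega$ be commensurable and let $\Omega\ne0$ be a common integer multiple of the $\omega_i$. For points $x=(z,a,l)$ and $\tilde x=(\tilde z,\tilde a,\tilde l)$ we put $\delta=l-\tilde l$ and
\begin{equation}\label{Ekappa}
\kappa(x,\tilde x)=\frac{\sin\Omega\delta}{\Omega}\Big(2(z-\tilde z)+\sum_{i=1}^n\omega_i\,\frac{(a_i^2+\tilde a_i^2)\cos\omega_i\delta-2a_i\tilde a_i}{\sin\omega_i\delta}\Big).
\end{equation}
With $\delta$ in place of the first factor, this would be the well-known formula for the squared geodesic distance in a plane wave. The factor $\sin(\Omega\delta)/\Omega$ removes its poles.

\begin{pr}
The function {\rm(\ref{Ekappa})} is $G$-invariant and satisfies the assumptions of Lemma~\ref{Lkernel}. Hence it defines a full equivariant isometric immersion of $M(\omega)$.
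\end{pr}
\proof The function is real and symmetric. Each quotient $\sin\Omega\delta/\sin\omega_i\delta$ is a trigonometric polynomial in $\omega_i\delta$. So $\kappa$ is smooth and the functions $\kappa(x,\cdot)$ span a finite-dimensional space. Near the diagonal we have
$$\kappa(x,\tilde x)=2(z-\tilde z)\delta+\sum(a_i-\tilde a_i)^2-\sum\omega_i^2a_i^2\delta^2$$
up to terms of third order, which gives (\ref{Ediag}).

Invariance under $\partial_l$ and $\partial_z$ is clear. Let $F_i(a_i,\tilde a_i)$ be the $i$-th term of the sum in (\ref{Ekappa}), and let $b''=-\omega_i^2b$. The gradient of the quadratic form $F_i$ at $(b(l),b(\tilde l))$ equals $(2b'(l),-2b'(\tilde l))$. Hence $\xi_{i,b}$, acting on both points, maps $F_i$ to $2b'(l)a_i-2b'(\tilde l)\tilde a_i$. By (\ref{Exi}) it maps $2(z-\tilde z)$ to the negative of this expression. \qed

\begin{ex}{\rm
The criterion of Theorem~\ref{Tgroups} really depends on the group. Let $M=M(\omega)\times\RR$ with commensurable $\omega$, and let $a_0$ be the coordinate on the Euclidean factor. Then $M$ has an equivariant isometric embedding. It also has the Killing field $W=l\,\partial_{a_0}-a_0\,\partial_z$, and we put $\fg'=\fg\oplus\RR W$. The nilpotent part of $\ad_{\fg'}L$ vanishes on $\fg$ and maps $W$ to $\partial_{a_0}$. If it were equal to $\ad_{\fg'}Z$ with $Z\in\fg$, then $Z$ would lie in the centre $\RR\partial_z\oplus\RR\partial_{a_0}$ of $\fg$, and we would get $[Z,W]\in\RR\partial_z$. So $\ad_{\fg'}(\fg)$ is not algebraic. Consequently, no isometric immersion of $M$ into a pseudo-Euclidean space is equivariant under $\Iso(M)$.}
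\end{ex}

\begin{ex}{\rm
We finally compare (\ref{Ekappa}) with the extrinsic symmetric spaces of \cite{K2}. Let $\omega$ consist of $m$ entries $1$ followed by $k$ entries $2$, and take $\Omega=2$. Write $r=2l$, $t=z$ and $a=(u,s)\in\RR^m\times\RR^k$. Then
\begin{align*}
\kappa={}&(t-\tilde t)\sin(r-\tilde r)+(|s|^2+|\tilde s|^2)\cos(r-\tilde r)-2\,s\cdot\tilde s\\
&+\tfrac12(|u|^2+|\tilde u|^2)\big(1+\cos(r-\tilde r)\big)-2\,u\cdot\tilde u\,\cos\tfrac{r-\tilde r}2 .
\end{align*}
This is the squared distance function of the submanifold of $\RR^{2,2+k+2m}$ in \cite[Corollary~5.7, item~4]{K2}, taken without flat factor and with $c=0$. For commensurable parameters that are not proportional to such an $\omega$, for instance for $(1,3)$ or $(2,3)$, the space $M(\omega)$ covers no extrinsic symmetric space. By Theorems~\ref{Tglobal} and~\ref{Tlor} it is nevertheless a closed totally geodesic submanifold of one. For $\omega=(1,\sqrt2)$ and for $\omega=(1,\sqrt{-1})$ not even an equivariant isometric immersion exists.}
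\end{ex}

\begin{thebibliography}{MMM}
\bibitem[BFP]{BFP} M.~Blau, J.~Figueroa-O'Farrill, G.~Papadopoulos, {\sl Penrose limits, supergravity and brane dynamics.} Classical Quantum Gravity 19 (2002), 4753--4805.
\bibitem[B]{B} A.~Borel, {\sl Linear algebraic groups.} 2nd ed., Springer, 1991.
\bibitem[CP]{CP} M.~Cahen, M.~Parker, {\sl Pseudo-Riemannian symmetric spaces.} Mem. Amer. Math. Soc. 24 (1980), no.~229.
\bibitem[CW]{CW} M.~Cahen, N.~Wallach, {\sl Lorentzian symmetric spaces.} Bull. Amer. Math. Soc. 76 (1970), 585--591.
\bibitem[Ch]{Ch} C.~Chevalley, {\sl Th\'eorie des groupes de Lie II. Groupes alg\'ebriques.} Hermann, 1951.
\bibitem[Cl]{Cl} C.\,J.\,S.~Clarke, {\sl On the global isometric embedding of pseudo-Riemannian manifolds.} Proc. Roy. Soc. London A 314 (1970), 417--428.
\bibitem[F]{F} D.~Ferus, {\sl Symmetric submanifolds of Euclidean space.} Math. Ann. 247 (1980), 81--93.
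\bibitem[Gr]{Gr} R.\,E.~Greene, {\sl Isometric embeddings of Riemannian and pseudo-Riemannian manifolds.} Mem. Amer. Math. Soc. 97 (1970).
\bibitem[H]{H} G.~Hochschild, {\sl The structure of Lie groups.} Holden-Day, 1965.
\bibitem[K1]{K1} I.~Kath, {\sl Indefinite extrinsic symmetric spaces I.} arXiv:0809.4713.
\bibitem[K2]{K2} I.~Kath, {\sl Indefinite extrinsic symmetric spaces II.} arXiv:1004.1786.
\bibitem[KL]{KL} I.~Kath, M.~Lyko, {\sl Pseudo-Riemannian symmetric spaces of signature $(2,2)$.} arXiv:2405.00501.
\bibitem[KV]{KV} D.~Kazhdan, Y.~Varshavsky, {\sl On endoscopic decomposition of certain depth zero representations.} arXiv:math/0408427.
\bibitem[KM]{KM} B.~Kostant, P.\,W.~Michor, {\sl The generalized Cayley map from an algebraic group to its Lie algebra.} arXiv:math/0109066.
\bibitem[LPR]{LPR} N.~Lemire, V.\,L.~Popov, Z.~Reichstein, {\sl Cayley groups.} J. Amer. Math. Soc. 19 (2006), 921--967.
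\bibitem[L]{L} O.~Loos, {\sl Symmetric spaces I.} Benjamin, 1969.
\bibitem[Mo]{Mo} J.\,D.~Moore, {\sl Equivariant embeddings of Riemannian homogeneous spaces.} Indiana Univ. Math. J. 25 (1976), 271--279.
\bibitem[N]{Nai} H.~Naitoh, {\sl Pseudo-Riemannian symmetric $R$-spaces.} Osaka J. Math. 21 (1984), 733--764.
\bibitem[P]{P} C.~Procesi, {\sl A formal inverse to the Cayley-Hamilton theorem.} J. Algebra 107 (1987), 63--74.
\end{thebibliography}
\end{document}
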